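\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Area}{\operatorname{Area}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{An elementary proof that the BCZ map is mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Artiles, Best and Bordignon that the Boca--Cobeli--Zaharescu (BCZ) map is strongly mixing. It rests on the ergodicity of the map, an average over dilations of the BCZ triangle, and pairwise independence on the two-dimensional torus.
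\end{abstract}

\section{Introduction}
Equip the triangle $\Omega\coloneqq\{(a,b)\in(0,1]^2:a+b>1\}$ with the probability measure $dm=2\,da\,db$. The Boca--Cobeli--Zaharescu (BCZ) map
\[
 T(a,b)\coloneqq\left(b,\left\lfloor\frac{1+a}{b}\right\rfloor b-a\right)
\]
is a bijection of $\Omega$ that preserves $m$. It comes from \cite{BCZ}, where it generates the successive denominators of a Farey sequence.

Athreya and Cheung \cite{AC} realized $T$ as a first return map of the horocycle flow, and deduced that it is ergodic and has zero entropy. Cheung and Quas \cite{CQ} then proved weak mixing. Strong mixing was established recently by Artiles, Best and Bordignon \cite{ABB}, and our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:mixing}
The BCZ map is strongly mixing: for all Borel sets $A,B\subset\Omega$,
\[
 \lim_{n\to\infty}m(A\cap T^{-n}B)=m(A)m(B).
\]
\end{theorem}

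The proof in \cite{ABB} has two parts. The first splits a limit of graph measures into countably many components according to a return times discrepancy, and identifies all but one of them. The second bounds the mass of the last component. It does so by transferring the law of the discrepancy to the space of unimodular lattices and computing a variance from the formulas of Siegel and Schmidt. We replace the first part by a single averaging inequality, and the second by a count carried out on a torus. No measure on the space of lattices appears.

To state the estimate we need, note that an orbit of $T$ is described by one sequence of numbers $a_j=a_j(x)\in(0,1]$, through
\[
 T^jx=(a_j,a_{j+1}),\qquad j\geq0.
\]
Its first $n$ terms are likely to come within $O(1/n)$ of a prescribed level.

\begin{theorem}\label{thm:hit}
For every $\eta>0$ there are $L>0$ and $n_0$ such that, for all $n\geq n_0$ and $c\in[1/2,1]$,
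\[
 m\bigl(\{x\in\Omega: a_j(x)\notin(c-L/n,c]\text{ for all }0\leq j<n\}\bigr)\leq\eta.
\]
\end{theorem}

This is a qualitative counterpart of \cite[Theorem~1.2]{ABB}. We do not recover the explicit bound given there, which mixing does not require.

\subsection{Strategy of the proofs}
Dilating $x$ to $x/c$ deletes from the sequence $(a_j)$ the terms larger than $c$. For $c$ near $1$, the point $T^n(x/c)$ is therefore usually close to $T^{n+D}x$, where $D$ counts the deleted terms. We average over $c\in[1-u/n,1]$ with $u$ large. By Theorem~\ref{thm:hit}, apart from an event of small probability, each value of $D$ receives weight at most $L/u$. The average is thus dominated by a multiple of an ordinary ergodic average. Consequently every limit of graph measures is absolutely continuous with respect to $m\otimes m$, and weak mixing forces it to equal $m\otimes m$. This is done in Section~\ref{sec:graph}.

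Section~\ref{sec:hit} proves Theorem~\ref{thm:hit} by the second moment method. The only obstacle is a coprimality condition, which becomes harmless when the denominators have no small prime factors. A reader who quotes weak mixing from \cite[Theorem~1]{CQ}, as \cite{ABB} does, can stop there. Section~\ref{sec:weak} gives a short derivation of weak mixing, so that the whole proof depends only on ergodicity and textbook facts.

Several ideas are borrowed. The self-similarity of $T$ is due to \cite{AC}, and its use at scale $1-c\asymp1/n$, together with a second moment estimate, to \cite{CQ}. From \cite{ABB} we take the plan of studying limits of graph measures, letting $u\to\infty$, and showing that thin strips are visited with high probability. Averaging over dilations is a discrete version of Marcus's shearing of geodesic arcs \cite{Marcus}. The passage from an upper bound on correlations to mixing is a variant of Ornstein's criterion \cite{Ornstein}. The pairwise independence in Section~\ref{sec:hit} is classical in inhomogeneous approximation \cite[Chapter~VII]{Cassels}, and Laurent and Nogueira \cite{LN} estimate the overlaps of the corresponding sets with a coprimality condition.

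\section{Preliminaries}\label{sec:prelim}

\subsection{Ergodicity and weak mixing}
We quote from \cite[Theorem~1.2]{AC} that $(\Omega,T,m)$ is an ergodic measure-preserving system. Recall that $T$ is \textbf{weakly mixing} if $T\times T$ is ergodic for $m\otimes m$. Equivalently, every eigenfunction of $T$ in $L^2(m)$ is constant; see \cite[Section~1.7]{Walters}.

\subsection{Orbits and primitive vectors}
To $x=(a,b)\in\Omega$ we attach the unimodular lattice
\[
 H_x\coloneqq\{(a\ell+bq,\,q/a):\ell,q\in\Z\}.
\]
A vector of $H_x$ is \textbf{primitive} if $\gcd(\ell,q)=1$. The following description of orbits is from \cite{AC}; we include the proof.

\begin{lemma}\label{lem:orbit}
List the primitive vectors of $H_x$ in $(0,1]\times[0,\infty)$ by increasing slope, as $v_0,v_1,\dots$. Then $v_j$ has first coordinate $a_j$ and slope
\[
 t_j\coloneqq\sum_{i=0}^{j-1}\frac1{a_ia_{i+1}}\geq j.
\]
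\end{lemma}

\begin{proof}
Define $v_0=(a,0)$, $v_1=(b,1/a)$ and $v_{j+1}=\lfloor(1+a_{j-1})/a_j\rfloor v_j-v_{j-1}$. By induction, $v_j$ has first coordinate $a_j$ and $\det(v_j,v_{j+1})=1$. So $v_j,v_{j+1}$ is a basis of $H_x$, and the slope increases by $1/(a_ja_{j+1})\geq1$ from $v_j$ to $v_{j+1}$. A lattice vector strictly inside the cone spanned by $v_j$ and $v_{j+1}$ is a combination of them with positive integer coefficients, so its first coordinate is at least $a_j+a_{j+1}>1$. Since $t_j\to\infty$, no primitive vector has been missed.
\end{proof}

\subsection{Self-similarity}
For $c\in(0,1]$, define the \textbf{number of deleted terms}
\[
 D_n(x,c)\coloneqq\#\{0\leq j<n:a_j(x)>c\}.
\]
Given $u>0$ and $n>2u$, put $J_n\coloneqq[1-u/n,1]$. Since $T$ preserves $m$, we have $m(a_j>c)=1-c^2$ for each $j$. By Markov's inequality, for $c\in J_n$ and $K>0$,
\begin{equation}\label{eq:markov}
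 m(a_j>c)\leq\frac{2u}n,\qquad m\bigl(D_n(\cdot,c)\geq K\bigr)\leq\frac{2u}K.
\end{equation}

\begin{lemma}\label{lem:dilate}
Fix $u>0$. Let $W_{n,c}$ be the set of $x\in\Omega$ such that $x/c\in\Omega$ and
\[
 T^n(x/c)=c^{-1}\,T^{n+D_n(x,c)}x.
\]
Then $m(W_{n,c})\to1$ as $n\to\infty$, uniformly for $c\in J_n$.
\end{lemma}

\begin{proof}
Put $K=\lceil\sqrt n\,\rceil$ and $D=D_n(x,c)$. By \eqref{eq:markov}, outside a set of measure at most $2u/K+2u(K+3)/n$, we have $D<K$, and none of $a_0,a_1,a_n,a_{n+1},\dots,a_{n+K}$ exceeds $c$. We show that every such $x$ lies in $W_{n,c}$.

Since $a_0,a_1\leq c$, we have $x/c\in\Omega$. The matrix $\operatorname{diag}(c^{-1},c)$ maps $H_x$ onto $H_{x/c}$ and preserves the order of slopes. By Lemma~\ref{lem:orbit}, the sequence of $x/c$ is obtained from that of $x$ by deleting the terms larger than $c$ and dividing the others by $c$. The terms $a_{n+D}$ and $a_{n+D+1}$ survive, and exactly $D$ earlier terms are deleted. They therefore move to positions $n$ and $n+1$.
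\end{proof}

\section{Limits of graph measures}\label{sec:graph}
Here we prove Theorem~\ref{thm:mixing}, assuming Theorem~\ref{thm:hit} and weak mixing. We write $\nu(F)$ for $\int F\,d\nu$. The \textbf{graph measure} $\Delta_n$ is the probability measure on the compact space $\overline\Omega^{\,2}$ given by
\[
 \Delta_n(F)\coloneqq\int_\Omega F(x,T^nx)\,dm(x).
\]

\begin{lemma}\label{lem:shear}
Fix $u>0$ and a continuous function $F$ on $\overline\Omega^{\,2}$. As $n\to\infty$,
\[
 \Delta_n(F)=\frac nu\int_{J_n}\int_\Omega F\bigl(x,T^{n+D_n(x,c)}x\bigr)\,dm(x)\,dc+o(1).
\]
\end{lemma}

\begin{proof}
Write $W=W_{n,c}$ and $D=D_n(x,c)$. By Lemma~\ref{lem:dilate}, the subsets $W$ and $c^{-1}W$ of $\Omega$ both have measure $1-o(1)$. Restricting the integral that defines $\Delta_n(F)$ to $c^{-1}W$ and changing variables, we get
\[
 \Delta_n(F)=c^{-2}\int_WF\bigl(x/c,\,c^{-1}T^{n+D}x\bigr)\,dm(x)+o(1)
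 =\int_\Omega F\bigl(x,T^{n+D}x\bigr)\,dm(x)+o(1),
\]
where the second step uses the uniform continuity of $F$. The errors are uniform for $c\in J_n$, so we may average over $c$.
\end{proof}

The next inequality is the main step.

\begin{proposition}\label{prop:upper}
Let $\eta>0$, and take $L$ from Theorem~\ref{thm:hit}. For every continuous $F:\overline\Omega^{\,2}\to[0,1]$,
\[
 \limsup_{n\to\infty}\Delta_n(F)\leq\frac L\eta\,(m\otimes m)(F)+3\eta.
\]
\end{proposition}

\begin{proof}
Fix $K\in\N$ and set $u=\eta K$. Call a pair $(x,c)\in\Omega\times J_n$ \textbf{good} if $D_n(x,c)<K$ and one of $a_0(x),\dots,a_{n-1}(x)$ lies in $(c-L/n,c]$. For large $n$, by \eqref{eq:markov} and Theorem~\ref{thm:hit}, the remaining pairs contribute at most $2u/K+\eta=3\eta$ to the average in Lemma~\ref{lem:shear}.

Now fix $x$ and $0\leq i<K$, with $n\geq K$. Let $s$ be the $(i+1)$st largest of $a_0,\dots,a_{n-1}$, counted with multiplicity. If $D_n(x,c)=i$, then $s$ is the largest of these terms that does not exceed $c$. If $(x,c)$ is also good, it follows that $s\leq c<s+L/n$. Hence the good values of $c$ with $D_n(x,c)=i$ have total length at most $L/n$. Integrating first in $c$, we obtain
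\begin{equation}\label{eq:domination}
 \Delta_n(F)\leq\frac Lu\sum_{i=0}^{K-1}\Delta_{n+i}(F)+3\eta+o(1)
 =\frac L\eta\cdot\frac1K\sum_{i=0}^{K-1}\Delta_{n+i}(F)+3\eta+o(1).
\end{equation}

Finally,
\[
 e_K\coloneqq\sup_{n}\biggl|\frac1K\sum_{i=0}^{K-1}\Delta_{n+i}(F)-(m\otimes m)(F)\biggr|\longrightarrow0\qquad(K\to\infty).
\]
Indeed, for a product $g(x)f(y)$ in place of $F$, the supremum is at most
\[
 \|g\|_2\,\biggl\|\frac1K\sum_{i=0}^{K-1}f\circ T^i-m(f)\biggr\|_2,
\]
which tends to zero by the mean ergodic theorem. Sums of continuous products are uniformly dense in $C(\overline\Omega^{\,2})$, so the claim holds for $F$. Since $L$ does not depend on $K$, we conclude by letting $n\to\infty$ and then $K\to\infty$ in \eqref{eq:domination}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $\lambda$ be the weak$^*$ limit of $\Delta_{n_k}$ along a sequence $n_k\to\infty$. All these measures have both marginals equal to $m$. Approximating in $L^2(m)$ by continuous functions, we therefore have
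\begin{equation}\label{eq:products}
 \Delta_{n_k}(g\otimes f)\longrightarrow\lambda(g\otimes f)
\end{equation}
for all bounded Borel functions $f$ and $g$. Each $\Delta_n$ is invariant under $T\times T$, so \eqref{eq:products} shows that $\lambda$ is invariant too.

Let $E$ be a compact set with $(m\otimes m)(E)=0$. Applying Proposition~\ref{prop:upper} to continuous functions decreasing to $\ind_E$ gives $\lambda(E)\leq3\eta$ for every $\eta>0$. By inner regularity, $\lambda$ is absolutely continuous with respect to $m\otimes m$. The latter is ergodic for $T\times T$ by weak mixing, and an invariant probability measure that is absolutely continuous with respect to an ergodic one equals it. Thus $\lambda=m\otimes m$.

By compactness, the whole sequence $\Delta_n$ converges to $m\otimes m$. Taking $g=\ind_A$ and $f=\ind_B$ in \eqref{eq:products} finishes the proof.
\end{proof}

\section{Statistics of visits to thin strips}\label{sec:hit}
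We deduce Theorem~\ref{thm:hit} from the following statement about approximation by coprime integers.

\begin{proposition}\label{prop:coprime}
Let $M\geq4$ and $Q$ be positive integers, and put $\varepsilon\coloneqq M\cdot M!/Q$. Let $Z$ be the set of $(\alpha,\beta)\in\R^2$ for which
\begin{equation}\label{eq:approx}
 0\leq\beta-q\alpha-\ell<\varepsilon
\end{equation}
has no solution in coprime integers $\ell,q$ with $1\leq q\leq Q$. If $Q$ is large enough in terms of $M$, then $Z$ meets every square $[0,1)\times[s,s+1)$, $s\in\R$, in a set of area at most $5/M$.
\end{proposition}

\begin{proof}
We may assume $\varepsilon<1$. Let $E_q$ be the set of points of the square at which \eqref{eq:approx} holds for some integer $\ell$, and let $E_q^*\subset E_q$ be the set where it holds for some $\ell$ coprime to $q$. For fixed $\beta$, the number $\beta-q\alpha$ is uniformly distributed modulo $q$ as $\alpha$ runs over $[0,1)$. For $q\neq q'$, the map $(\alpha,\beta)\mapsto(\beta-q\alpha,\beta-q'\alpha)$ is a surjective endomorphism of $\R^2/\Z^2$, and so preserves area. Hence, with $\varphi$ denoting Euler's function,
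\begin{equation}\label{eq:areas}
 \Area(E_q)=\varepsilon,\qquad \Area(E_q^*)=\varepsilon\,\frac{\varphi(q)}q,\qquad \Area(E_q\cap E_{q'})=\varepsilon^2.
\end{equation}

We use only the denominators in
\[
 S\coloneqq\{1\leq q\leq Q:q\equiv1\pmod{M!}\},\qquad r\coloneqq\#S\geq Q/M!.
\]
A prime $p\leq M$ divides no element of $S$, and a prime $p>M$ divides at most $r/p+1$ of them. Since $1-\varphi(q)/q\leq\sum_{p\mid q}1/p$, we have, for large $Q$,
\begin{equation}\label{eq:sieve}
 \sum_{q\in S}\Bigl(1-\frac{\varphi(q)}q\Bigr)\leq\sum_{M<p\leq Q}\frac1p\Bigl(\frac rp+1\Bigr)\leq\frac rM+\log Q\leq\frac{2r}M.
\end{equation}

Put $N\coloneqq\sum_{q\in S}\ind_{E_q^*}$ and $V\coloneqq r\varepsilon\geq M$. Integrating over the square, \eqref{eq:areas} and \eqref{eq:sieve} give $\int N\geq(1-2/M)V$ and $\int N^2\leq V+V^2$. By the Cauchy--Schwarz inequality,
\[
 \Area\{N>0\}\geq\frac{(\int N)^2}{\int N^2}\geq\frac{(1-2/M)^2}{1+1/M}\geq1-\frac5M.
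\]
The set $\{N>0\}$ is disjoint from $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Fix an integer $M\geq\max(4,86/\eta)$, and set $L=5M^2\cdot M!$ and $Q=\lfloor n/(4M)\rfloor$. For all large $n$, Proposition~\ref{prop:coprime} applies and $\varepsilon\leq L/n\leq1/4$. Given $c\in[1/2,1]$, we describe $x=(a,b)$ by the coordinates
\[
 (\alpha,\beta)\coloneqq(b/a,\,c/a).
\]

Suppose that $a\geq1/M$ and $(\alpha,\beta)\notin Z$, and take a coprime solution of \eqref{eq:approx} with $1\leq q\leq Q$. Multiplying \eqref{eq:approx} by $a\leq1$, we see that the primitive vector $(a\ell+bq,q/a)$ of $H_x$ has first coordinate in $(c-L/n,c]\subset(1/4,1]$. Its slope is positive and less than $4MQ\leq n$. By Lemma~\ref{lem:orbit}, it is $v_j$ for some $j<n$. Thus $a_j\in(c-L/n,c]$.

It remains to measure the excluded points. We have $m(a<1/M)=M^{-2}$. In the new coordinates, $dm=2c^2\beta^{-3}\,d\alpha\,d\beta$. Here $\beta\geq1/2$, and for each $\beta\geq c$ the variable $\alpha$ runs over an interval of length one, because $b$ runs over $(1-a,1]$. The set $Z$ is invariant under $\alpha\mapsto\alpha+1$, as one sees by replacing $\ell$ with $\ell-q$. Applying Proposition~\ref{prop:coprime} with $s=k+\frac12$ for $k=0,1,\dots$, we find that the excluded points have measure at most
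\[
 \frac1{M^2}+\frac5M\sum_{k\geq0}\frac2{(k+\frac12)^3}\leq\frac{86}M\leq\eta.\qedhere
\]
\end{proof}

\section{Recovering weak mixing}\label{sec:weak}
We finish with the one remaining input. The treatment of eigenfunctions below is that of \cite[Lemma~2]{CQ}. It requires that exactly one term be deleted with probability bounded away from zero, and we get this from Theorem~\ref{thm:hit} and a union bound. Nothing from Section~\ref{sec:graph} is used.

\begin{proposition}[Cheung and Quas]\label{prop:weak}
The BCZ map is weakly mixing.
\end{proposition}

\begin{proof}
Put $\delta=1/2000$. We first show that, on a set of measure at least $3/4$, any two of $a_0,\dots,a_{n-1}$ differ by at least $\delta/n$. Since $\int_\Omega(ab)^{-1}dm=\pi^2/3<4$, Markov's inequality gives $m(t_n>40n)\leq1/10$. Suppose that $t_n\leq40n$ and $|a_i-a_j|<\delta/n$ for some $i<j<n$. By Lemma~\ref{lem:orbit}, both $v_i$ and $v_j$ have second coordinate in $[0,40n]$. Their difference therefore gives integers $(\ell,q)\neq(0,0)$ with
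\[
 |a\ell+bq|<\delta/n,\qquad 0\leq q\leq40n.
\]
If $q=0$, then $a<\delta/n$, an event of measure at most $\delta^2$. For fixed $a$ and $q\geq1$, the number $bq$ is uniformly distributed modulo $a$ as $b$ runs over $(1-a,1]$. So the values of $b$ that admit a solution $\ell$ have total length at most $2\delta/n$, and each $q\geq1$ accounts for measure at most $4\delta/n$. The claim follows, because $1/10+\delta^2+160\delta<1/4$.

Take $L$ from Theorem~\ref{thm:hit} with $\eta=1/4$, and set $u=L+\delta$. For large $n$, on a set of measure at least $1/2$, the terms $a_0,\dots,a_{n-1}$ are separated as above and their maximum $s$ exceeds $1-L/n$. For such $x$, we have $D_n(x,c)=1$ for every $c\in[s-\delta/n,s)\subset J_n$. By Fubini's theorem, there is $c_n\in J_n$ with
\[
 m\bigl(D_n(\cdot,c_n)=1\bigr)\geq\frac\delta{2u}.
\]

Now let $f$ be an eigenfunction, with $f\circ T=zf$ and $|z|=1$. By ergodicity we may assume $|f|=1$ on $\Omega$. Extend $f$ by zero to $\R^2$ and put $h_n(x)\coloneqq|f(x/c_n)-f(x)|$. Dilations act continuously on $L^1(\R^2)$, so $m(h_n)\to0$. For almost every $x\in W_{n,c_n}$ with $D_n(x,c_n)=1$,
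\[
 f(c_n^{-1}T^{n+1}x)=z^nf(x/c_n)\qquad\text{and}\qquad f(T^{n+1}x)=z^{n+1}f(x),
\]
and hence $|z-1|\leq h_n(x)+h_n(T^{n+1}x)$. Integrating over these $x$ and using Lemma~\ref{lem:dilate}, we get
\[
 |z-1|\Bigl(\frac\delta{2u}-o(1)\Bigr)\leq2m(h_n)\longrightarrow0.
\]
Thus $z=1$, and $f$ is constant by ergodicity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB}
A.~Artiles, A.~Best, and M.~Bordignon,
\emph{Mixing of the BCZ map},
arXiv:2610.07347, 2026.

\bibitem{AC}
J.~S.~Athreya and Y.~Cheung,
\emph{A Poincar\'e section for the horocycle flow on the space of lattices},
Int. Math. Res. Not. IMRN \textbf{2014} (2014), no.~10, 2643--2690.

\bibitem{BCZ}
F.~P.~Boca, C.~Cobeli, and A.~Zaharescu,
\emph{A conjecture of R.~R.~Hall on Farey points},
J. Reine Angew. Math. \textbf{535} (2001), 207--236.

\bibitem{Cassels}
J.~W.~S.~Cassels,
\emph{An Introduction to Diophantine Approximation},
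Cambridge University Press, 1957.

\bibitem{CQ}
Y.~Cheung and A.~Quas,
\emph{BCZ map is weakly mixing},
arXiv:2403.14976, 2024.

\bibitem{LN}
M.~Laurent and A.~Nogueira,
\emph{Inhomogeneous approximation with coprime integers and lattice orbits},
arXiv:1110.5467, 2011.

\bibitem{Marcus}
B.~Marcus,
\emph{Ergodic properties of horocycle flows for surfaces of negative curvature},
Ann. of Math. (2) \textbf{105} (1977), 81--105.

\bibitem{Ornstein}
D.~S.~Ornstein,
\emph{On the root problem in ergodic theory},
in \emph{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability}, vol.~II,
University of California Press, 1972, pp.~347--356.

\bibitem{Walters}
P.~Walters,
\emph{An Introduction to Ergodic Theory},
Graduate Texts in Mathematics, vol.~79,
Springer-Verlag, New York, 1982.

\end{thebibliography}
\end{document}
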